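\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dv}{div}

\title[The Langmuir probe problem]{Stationary solutions of the Vlasov--Poisson system\\ outside an absorbing probe of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence for the three-dimensional collisionless Langmuir probe
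problem. The stationary Vlasov--Poisson system is solved in the whole
exterior of a compact absorbing body, with a prescribed potential on the
body and a neutral isotropic plasma at infinity. No smallness, symmetry,
or convexity is assumed. The potential has finite Dirichlet integral. After
rescaling it converges weakly in $L^2$ to the inverse-square field predicted
by probe theory, and the angular mean of this field is given explicitly by
the absorbed fluxes. We solve a truncated problem by a fixed point along
backward characteristics. The truncation is removed by a virial identity
for the particles missing from the equilibrium, which turns out to be
coercive at every amplitude of the potential.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:intro}

We study the stationary Vlasov--Poisson system in the exterior
$\Omega=\R^3\setminus K$ of a compact body,
\begin{equation}\label{eq:VP}
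 v\cdot\nabla_xf_s-q_s\nabla\phi\cdot\nabla_vf_s=0,\qquad
 -\Delta\phi=\sum_sq_s\int_{\R^3}f_s\dd v-b(\phi).
 \tag{VP}
\end{equation}
The index $s$ runs over finitely many species with charges $q_s\neq0$.
Their masses have been set to one by rescaling each velocity variable. The
term $b$ represents charges that are not treated kinetically. Thus $b=0$
is a fully kinetic plasma, a constant $b$ is a fixed background, and
$b(\phi)=\exp\phi$ describes Boltzmann electrons. The body carries a given
potential and absorbs every particle that reaches it, while the distant
plasma is isotropic. With $\nu$ the unit normal pointing into $\Omega$,
these conditions read
\begin{equation}\label{eq:BC}
 \begin{gathered}
 \phi=\Phi\ \text{ on }\partial\Omega,\qquad
 f_s=0\ \text{ for }x\in\partial\Omega,\ v\cdot\nu>0,\\
 \phi\to0,\qquad f_s\to\mu_s(|v|^2/2)\qquad\text{as }|x|\to\infty.
 \end{gathered}
 \tag{BC}
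\end{equation}
This is the collisionless Langmuir probe problem. We show that it is
solvable for a body of any shape, size, and potential, and we determine
the leading term of the solution at infinity.

Probe theory begins with Mott-Smith--Langmuir \cite{MSL}. The
self-consistent problem for a sphere or a cylinder was formulated and
computed by Bernstein--Rabinowitz \cite{BR} for monoenergetic ions and by
Laframboise \cite{Laf} for Maxwellian ions and electrons. The same system
describes a dust grain or a spacecraft at rest in a plasma. A basic
prediction of the theory is that absorption destroys exponential Debye
screening. The body casts a shadow in velocity space, and the potential
should decay only like $|x|^{-2}$; see \cite{BR,Laf} and
Al'pert--Gurevich--Pitaevskii \cite{AGP}. This law is still imposed as
the outer boundary condition in computations \cite{KA}. Without symmetry
the orbits need not be integrable, and simulations find fractal boundaries
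between the populated and the empty orbits \cite{CSA}.

The mathematical theory of stationary boundary value problems has mostly
concerned bounded domains. Greengard--Raviart \cite{GR} treated the plane
diode, and Poupaud \cite{Pou} constructed weak solutions with large inflow
data in general bounded domains. Badsi--Godard-Cadillac \cite{BGC} solved a
rotationally symmetric two-species probe problem between two coaxial
cylinders. For a flat wall there are sheath solutions on the half-line
\cite{ST} and gravitationally confined states in a half-space \cite{Kim}.
For an infinite plasma in $\R^3$, Arroyo-Rabasa--Winter \cite{AW} proved
Debye screening of a repulsive point charge, and Winter \cite{Win} proved
existence for general external charges. Nothing is absorbed in these last
two works. To our knowledge, existence for \eqref{eq:VP}--\eqref{eq:BC} was
open even when $K$ is a ball, and the inverse-square law had not been proved
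for any self-consistent solution.

There are two obstacles. First, $f_s$ is not a function of the particle
energy, since its value depends on whether the backward orbit meets $K$.
The problem therefore does not reduce to a local elliptic equation.
Second, missing particles attract one another, like gravitating matter
\cite{BNR,Dup}. In one dimension they bind into the stationary holes of
Bernstein--Greene--Kruskal type \cite{BGK,Dup}. One has to show that the
shadow of a large body does not form such structures all the way to
infinity, and to do so with no information on individual orbits.

We now fix the data. The set $K$ is the closure of a nonempty bounded open
set of class $C^2$, and $\Omega$ is connected. Let $B_R$ be the open ball
of radius $R$ about the origin, $S_R$ its boundary, and
$\Omega_R=\Omega\cap B_R$. Choose $R_0\geq1$ with $K\subset B_{R_0}$, and let
$\Phi\in C_c^2(B_{R_0})$. Each $\mu_s$ is a Borel function, not almost
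everywhere zero, with
\begin{equation}\label{eq:mu}
 0\leq\mu_s(E)\leq C(1+E)^{-3}\quad(E>0),\qquad \mu_s(E)=0\quad(E\leq0).
\end{equation}
Only positive energies occur in \eqref{eq:BC}, so the second condition is a
convention. Maxwellians of any temperatures are allowed, and $\mu_s$ need not
be monotone. The function $b\in C^2(\R)$ is nondecreasing, and the distant
plasma is neutral,
\begin{equation}\label{eq:neutral}
 \sum_sq_s\int_{\R^3}\mu_s(|v|^2/2)\dd v=b(0).
\end{equation}
The Debye length is $\kappa^{-1/2}$, where
\begin{equation}\label{eq:kappa}
 \sigma_s=4\pi\int_0^\infty\frac{\mu_s(E)}{\sqrt{2E}}\dd E,\qquad
 \kappa=b'(0)+\sum_sq_s^2\sigma_s>0.
\end{equation}

Write $r=|x|$, $\omega=x/r$, $v_r=v\cdot\omega$, and $v_T=v-v_r\omega$.
The radial and tangential parts of $\nabla\phi$ are $\phi_r$ and
$\nabla_T\phi$. The energy of a particle, its speed at infinity, and the
\emph{deficit} are
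\[
 E_s=\tfrac12|v|^2+q_s\phi(x),\qquad w_s=\sqrt{2(E_s)_+},\qquad
 g_s=\mu_s(E_s)-f_s.
\]
Velocity integrals containing $f_s$ or $g_s$ extend over $\{E_s>0\}$. We set
\begin{equation}\label{eq:densities}
 m_s=\int g_s\dd v,\qquad Q_s=\int g_s\,|v-w_s\omega|^2\dd v,\qquad
 e=|\nabla\phi|^2+\phi^2+\sum_sQ_s.
\end{equation}
The quantity $Q_s$ measures how far the deficit is from moving radially
outward. The characteristics $Z_s(t,z)=(X,V)$ start from
$z=(x,v)\in\Omega\times\R^3$ and solve
\begin{equation}\label{eq:char}
 \dot X=V,\qquad \dot V=-q_s\nabla\phi(X)
\end{equation}
as long as $X\in\Omega$. Let $\cK_s$ be the set of $z$ whose backward
characteristic reaches $\partial\Omega$ in finite time. Let $\cI_s$ be the set
of $z$ for which it exists for all $t<0$ and $|X(t)|\to\infty$ as
$t\to-\infty$.

\begin{theorem}\label{thm:main}
For all data as above there are a potential $\phi$ and densities $f_s$, with
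$0\leq f_s\leq\mu_s(E_s)$, for which the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The potential lies in $W^{2,p}_\loc(\overline\Omega)$ for every
$p<\infty$, and $\phi$, $\nabla\phi$, $\Delta\phi$ are bounded. It equals $\Phi$
on $\partial\Omega$ and solves the Poisson equation in \eqref{eq:VP} almost
everywhere. The Vlasov equation and the absorbing condition hold in the form
\begin{equation}\label{eq:weak}
 \iint_{\Omega\times\R^3}f_s\,
 \bigl(v\cdot\nabla_x\zeta-q_s\nabla\phi\cdot\nabla_v\zeta\bigr)\dd x\dd v=0
\end{equation}
for every $\zeta\in C^1_c(\R^6)$ that vanishes where $x\in\partial\Omega$ and
$v\cdot\nu\leq0$.

\item The characteristics are unique and preserve Lebesgue measure, and
$f_s$ is invariant under them. Moreover
\begin{equation}\label{eq:occupation}
 f_s=0\ \text{ a.e.\ on }\cK_s,\qquad f_s=\mu_s(E_s)\ \text{ a.e.\ on }\cI_s.
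\end{equation}

\item For all $R\geq R_0$,
\begin{equation}\label{eq:decay}
 \int_{|x|>R}\Bigl(|\nabla\phi|^2+\phi^2+\sum_s(Q_s+m_s^2)\Bigr)\dd x
 \leq\frac CR,
\end{equation}
and $|x||\nabla\phi|^2\in L^1(\Omega)$. As $|x|\to\infty$,
\begin{equation}\label{eq:infinity}
 \phi(x)\to0,\qquad
 \int_{|y-x|<1}\int_{\R^3}\bigl|f_s(y,v)-\mu_s(|v|^2/2)\bigr|\dd v\dd y\to0.
\end{equation}

\item There are nonnegative functions $A_s\in L^2(\Sph)$ such that, as
$R\to\infty$,
\begin{equation}\label{eq:law}
 R^2m_s(Ry)\rightharpoonup\frac{A_s(y/|y|)}{|y|^2},\qquad
 R^2\phi(Ry)\rightharpoonup-\frac1{\kappa|y|^2}\sum_sq_sA_s(y/|y|)
\end{equation}
weakly in $L^2(\{|y|>\delta\})$ for every $\delta>0$. The integral of $A_s$
is the net inward flux, with each particle weighted by $1/w_s$:
\begin{equation}\label{eq:sumrule}
 \int_{\Sph}A_s\dd\omega=-\int_{S_r}\int\frac{v_r}{w_s}\,f_s\dd v\dd S
 \qquad\text{for a.e. }r>R_0.
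\end{equation}
If the essential support of $\mu_s$ is unbounded, then $A_s\neq0$.

\item If $K$ is a ball about the origin and $\Phi$ is constant on
$\partial K$, the solution can be chosen with $\phi$ radial and
$f_s=\mu_s(E_s)\ind_{\cI_s}$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{remark}
For Maxwellian data, part (iv) shows that the rate in \eqref{eq:decay} is
sharp. If also the kinetic species have charges of one sign, as for ions
with Boltzmann electrons, then the limit of $R^2\phi(Ry)$ is nonzero.
Exponential screening then fails for every body and every $\Phi$. When both
signs are kinetic, the terms in \eqref{eq:law} can cancel; see
Appendix~\ref{app:sphere}.
\end{remark}

\begin{remark}
The conditions \eqref{eq:BC} do not prescribe $f_s$ on trapped orbits, that
is, outside $\cK_s\cup\cI_s$. In our solutions these orbits are empty when
$E_s\leq0$. For the ball they are all empty, so part (v) solves the spherical
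model of \cite{Laf}. For other bodies we do not show that trapped orbits of
positive energy are empty. We claim neither uniqueness nor a pointwise form
of \eqref{eq:law}. The proof uses isotropy and does not cover a drifting
plasma.
\end{remark}

We first solve the problem in $\Omega_R$, injecting particles through $S_R$
and damping them slightly. The main step is a bound for $\int e\dd x$ that
does not depend on $R$. To obtain it we test the equation for the deficit
with $w_s|x|-x\cdot v$ and add the Poisson equation tested with $3\phi$. Away
from the body the result has the density $\frac52|\nabla\phi|^2+D$, where $D$
is affine in the $f_s$. We minimize $D$ over \emph{all} densities between $0$
and $\mu_s(E_s)$, so the shape of the shadow plays no role. On each energy
shell the minimization reduces to
\begin{equation}\label{eq:shell}
 \int_{-u}^{u}\Bigl(\frac{3w^2-u^2}{2}-w\xi\Bigr)_+\dd\xi\leq2w^3
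 \qquad(u\geq0,\ w>0),
\end{equation}
with equality only for $u=w$. Here $u$ is the local speed. Consequently $D$
is positive whenever $\phi\neq0$, however large $\phi$ is. A Neumann condition
on $S_R$ gives the outer boundary term the right sign. Raising the weight by
one power of $|x|$ then yields the sharp rate \eqref{eq:decay}.

The results closest to Theorem~\ref{thm:main} are those of \cite{BGC,Pou} and
\cite{Win}. In \cite{BGC,Pou} the plasma and the reference potential are
prescribed on a boundary at finite distance. The inflow there may be
anisotropic, but no condition at infinity is obtained. In \cite{Win} the
plasma is infinite and isotropic, as it is here, but $f$ is a function of
the energy and the problem is a semilinear elliptic equation.

Several of our tools are known. Damping and energy-dependent upper solutions
are used by Poupaud \cite{Pou}, and the bound $f_s\leq\mu_s(E_s)$ for general
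shapes underlies the work of Laframboise--Parker \cite{LP}. As in the
construction of self-similar Euler flows by Hou--Qin--Song--Zhang
\cite{HQSZ}, we apply the Schauder--Tychonoff theorem on a weak-* compact
ball and derive continuity from the stability of backward trajectories. The
multiplier $w|x|-x\cdot v$ is the kinetic form of the Morawetz--Ludwig
multiplier \cite{ML}. Radiation estimates for the linear Liouville equation
were studied by Perthame--Vega \cite{PV}, and the passage from one radial
weight to the next resembles the method of Dafermos--Rodnianski \cite{DR}.
What is new is the coercivity of the identity for the self-consistent
field.

Section~\ref{sec:truncated} solves the truncated problem and proves the
uniform bound. Section~\ref{sec:exterior} passes to the exterior domain and
proves parts (i)--(iv). Appendix~\ref{app:flow} contains the facts about
characteristics, and Appendix~\ref{app:sphere} proves part (v) and gives an
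explicit example.

\section{The truncated fixed-point problem}\label{sec:truncated}

Let $O$ be $\Omega$ or $\Omega_R$. We call $\phi\in C^1(\overline O)$
\emph{admissible} if $\phi$, $\nabla\phi$, and $\Delta\phi$ are bounded on $O$.
Such a potential has a unique characteristic flow in $O\times\R^3$, by
Proposition~\ref{prop:flow} below. Let $\tau_s(z)\in(0,\infty]$ be the time
that the backward characteristic takes to reach $\partial O$. For
$O=\Omega_R$ and $\lambda>0$, define
\begin{equation}\label{eq:chi}
 \chi_s(z)=
 \begin{cases}
 \exp(-\lambda\tau_s(z))&\text{if the backward characteristic ends on }S_R,\\
 0&\text{otherwise},
 \end{cases}
 \qquad f_s=\mu_s(E_s)\chi_s.
\end{equation}
The truncated problem is
\begin{equation}\label{eq:truncated}
 -\Delta\phi=\sum_sq_s\int f_s\dd v-b(\phi)\ \text{ in }\Omega_R,\qquad
 \phi=\Phi\ \text{ on }\partial\Omega,\qquad \phi_r=0\ \text{ on }S_R.
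\end{equation}

\begin{theorem}[Truncated solutions and their uniform bound]\label{thm:truncated}
For every $R\geq4R_0$ there are $\lambda\in(0,1/R]$ and an admissible solution
$\phi$ of \eqref{eq:chi}--\eqref{eq:truncated} such that
\begin{equation}\label{eq:uniform}
 \|\phi\|_{C^{1,1/2}(\overline\Omega_{R-1})}+\int_{\Omega_{R-1}}e\dd x\leq C,
\end{equation}
with $C$ independent of $R$.
\end{theorem}

We prove the pointwise inequality first, then construct the fixed point, and
finally combine the two through a balance law on spheres.

\subsection{Velocity integrals and the pointwise inequality}

Fix a unit vector $\omega$ and a value $U$ of the potential energy. For $E>0$
put $w=\sqrt{2E}$ and $u=\sqrt{2(E-U)_+}$. If $F(E,\xi)$ vanishes for $E\leq0$,
spherical coordinates give
\begin{equation}\label{eq:coordinates}
 \int_{\R^3}F\bigl(\tfrac12|v|^2+U,\,v\cdot\omega\bigr)\dd v
 =2\pi\int_0^\infty\!\int_{-u}^uF(E,\xi)\dd\xi\dd E.
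\end{equation}
The density and the pressure of $\mu_s(\frac12|v|^2+U)$ are therefore
\[
 n_s(U)=4\pi\int_0^\infty\mu_s(E)\,u\dd E,\qquad
 P_s(U)=\frac{4\pi}3\int_0^\infty\mu_s(E)\,u^3\dd E.
\]
The function $n_s$ is nonincreasing and $P_s'=-n_s$. Define
\[
 N(\phi)=b(\phi)-\sum_sq_sn_s(q_s\phi),\qquad G(\phi)=\int_0^\phi N,\qquad
 M=\sum_sq_sm_s.
\]
Then $N$ is nondecreasing, $N(0)=0$ by \eqref{eq:neutral}, and the Poisson
equation becomes
\begin{equation}\label{eq:poisson}
 \Delta\phi=N(\phi)+M.
\end{equation}
Neutrality also gives
\begin{equation}\label{eq:Gsplit}
 G(\phi)=\int_0^\phi\bigl(b-b(0)\bigr)+\sum_sG_s(q_s\phi),\qquad
 G_s(U)=P_s(U)-P_s(0)+n_s(0)U.
\end{equation}
Every term is nonnegative, because $b$ is nondecreasing and $P_s$ is convex.

\begin{lemma}[Moments and linearization]\label{lem:moments}
For all $U\in\R$,
\begin{equation}\label{eq:growth}
 n_s(U)\leq C(1+|U|^{1/2}),\qquad
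 \int(1+|v|^2+w^2)\,\mu_s(\tfrac12|v|^2+U)\dd v\leq C(1+|U|^{3/2}).
\end{equation}
The map $U\mapsto\mu_s(\frac12|v|^2+U)$ is continuous into
$L^1((1+|v|^2)\dd v)$. On bounded intervals,
\begin{equation}\label{eq:taylor}
 N(\phi)=\kappa\phi+O(|\phi|^{3/2}),\qquad
 G(\phi)=\tfrac12\kappa\phi^2+O(|\phi|^{5/2}).
\end{equation}
\end{lemma}

\begin{proof}
The bounds follow from \eqref{eq:mu}, \eqref{eq:coordinates}, and
$u^2\leq w^2+2|U|$. Continuity is clear if $\mu_s$ is continuous and compactly
supported. In general we approximate $\mu_s$ in $L^1((1+E)^{3/2}\dd E)$. By
\eqref{eq:coordinates}, the error is small uniformly for bounded $U$. Finally,
\[
 n_s'(U)=-4\pi\int_U^\infty\frac{\mu_s(E)}{\sqrt{2(E-U)}}\dd E.
\]
Translating $y^{-1/2}\ind_{\{y>0\}}$ by $\delta$ changes it by $4\sqrt{|\delta|}$
in $L^1$. Since $\mu_s$ is bounded, $n_s'$ is H\"older continuous of order
$1/2$. As $n_s'(0)=-\sigma_s$, we obtain \eqref{eq:taylor}.
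\end{proof}

The next lemma concerns a single point $x$ and uses no equation. Define
\begin{equation}\label{eq:D}
 D=\sum_s\int g_s\bigl(|v|^2-w_sv_r+3q_s\phi\bigr)\dd v
 +3\bigl(\phi N(\phi)-G(\phi)\bigr).
\end{equation}

\begin{lemma}[Coercivity at every amplitude]\label{lem:coercive}
Let $\phi\in\R$, and let $f_s(v)$ be any measurable functions with
$0\leq f_s\leq\mu_s(E_s)$. Then
\begin{equation}\label{eq:coercive}
 m_s^2\leq\sigma_sQ_s,\qquad D\geq c\min\{\phi^2,1\},
\end{equation}
where $c>0$ depends only on the $q_s$ and $\mu_s$. For $|\phi|\leq L$,
\begin{equation}\label{eq:equivalent}
 C_L^{-1}\Bigl(\phi^2+\sum_sQ_s\Bigr)\leq D\leq C_L\Bigl(\phi^2+\sum_sQ_s\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates \eqref{eq:coordinates},
$|v-w\omega|^2=(u-w)^2+2w(u-\xi)$. The condition $|v-w\omega|\leq\delta$ thus
confines $\xi$ to an interval of length $\delta^2/(2w)$. Hence
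$m_s\leq\frac14\sigma_s\delta^2+\delta^{-2}Q_s$, and optimizing in $\delta$ gives
the first inequality.

Put $U_s=q_s\phi$. Since $\mu_s(E_s)$ is even in $v$,
\[
 \int\mu_s(E_s)\bigl(|v|^2-w_sv_r+3U_s\bigr)\dd v=3P_s(U_s)+3U_sn_s(U_s).
\]
On the other hand,
\[
 \phi N-G=\phi b(\phi)-\int_0^\phi b
 -\sum_s\bigl(U_sn_s(U_s)+P_s(U_s)-P_s(0)\bigr).
\]
Substituting $g_s=\mu_s(E_s)-f_s$ in \eqref{eq:D}, we find
\begin{equation}\label{eq:Df}
 D=3\Bigl(\phi b(\phi)-\int_0^\phi b\Bigr)
 +\sum_s\Bigl(3P_s(0)-\int f_s\bigl(|v|^2+3U_s-w_sv_r\bigr)\dd v\Bigr).
\end{equation}
The first term is nonnegative. In the second, $|v|^2+3U_s=(3w^2-u^2)/2$ and
$3P_s(0)=2\pi\int2w^3\mu_s\dd E$. Let $I(u,w)$ be the integral in
\eqref{eq:shell}. Because $0\leq f_s\leq\mu_s(E_s)$, the term with index $s$ in
\eqref{eq:Df} is at least
\begin{equation}\label{eq:shellsum}
 2\pi\int_0^\infty\mu_s(E)\bigl(2w^3-I(u,w)\bigr)\dd E.
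\end{equation}
The affine function in \eqref{eq:shell} equals $\frac12(3w+u)(w-u)$ at $\xi=u$,
and $\frac12(3w-u)(w+u)=\frac12(4w^2-(u-w)^2)$ at $\xi=-u$. Therefore
\[
 2w^3-I(u,w)=
 \begin{cases}
 (u-w)^2(2w+u),&0\leq u\leq w,\\[2pt]
 (u-w)^2\bigl(8w^2-(u-w)^2\bigr)/(8w),&w\leq u\leq3w,\\[2pt]
 2w^3,&u\geq3w.
 \end{cases}
\]
In each case the value is at least $\frac w2\min\{(u-w)^2,4w^2\}$. Choose a
compact interval in $(0,\infty)$ on which $\mu_s$ has positive integral. For
$E$ in this interval, $|u-w|\geq c\min\{|U_s|,1\}$. So \eqref{eq:shellsum} is
at least $c\min\{\phi^2,1\}$, which proves \eqref{eq:coercive}.

The relation $w_s^2=|v|^2+2U_s$ gives
$|v|^2-w_sv_r=\frac12|v-w_s\omega|^2-U_s$, so that
\[
 D=\tfrac12\sum_sQ_s+2\phi M+3(\phi N-G).
\]
Here $0\leq\phi N-G\leq C_L\phi^2$, and $|2\phi M|\leq\frac14\sum_sQ_s+C\phi^2$
by \eqref{eq:coercive}. This gives the upper bound in \eqref{eq:equivalent},
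and also $\sum_sQ_s\leq4D+C\phi^2$. The lower bound follows because
$\phi^2\leq C_LD$.
\end{proof}

\subsection{Characteristics and the fixed point}

The following properties of \eqref{eq:char} are proved in
Appendix~\ref{app:flow}. We omit the index $s$.

\begin{proposition}[Characteristics of admissible potentials]\label{prop:flow}
Let $\phi$ be admissible on $O$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Every $z\in O\times\R^3$ has a unique maximal characteristic, along which
$E$ is constant. The set $\cO_t$ where $Z(t,\cdot)$ is defined is open, and
$Z(t,\cdot)\colon\cO_t\to\cO_{-t}$ is a measure-preserving homeomorphism. A
characteristic that ends in finite time has a limit in $\partial O\times\R^3$.
\item Let $\phi_n$ be admissible on $O_n$, where either $O_n=O$, or $O=\Omega$
and $O_n=\Omega_{R_n}$ with $R_n\to\infty$. Suppose that $\phi_n\to\phi$ in $C^1$
on bounded subsets of $\overline O$. Then $Z_n(t,\cdot)\to Z(t,\cdot)$ locally
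uniformly on $\cO_t$. For almost every $z$, one has $\tau_n(z)\to\tau(z)$ in
$(0,\infty]$, and the backward endpoints converge if $\tau(z)<\infty$.
\end{enumerate}
\end{proposition}

It suffices to prove Theorem~\ref{thm:truncated} for bounded $b$. Indeed, if
$\sup b=\infty$, choose $\Lambda>\sup|\Phi|$ with
$b(\Lambda)\geq\sum_s|q_s|n_s(0)$, and alter $b$ on $(\Lambda,\infty)$ so that it
is bounded above, nondecreasing, and $C^2$. Consider a solution of the altered
problem. On $\{\phi>\Lambda\}$, each species with $q_s>0$ has density at most
$n_s(0)$, so $-\Delta\phi\leq0$ there. Testing with $(\phi-\Lambda)_+$ gives
$\phi\leq\Lambda$, and $\phi$ solves the original problem. The case
$\inf b=-\infty$ is symmetric. We assume that $b$ is bounded for the rest of
this section.

\begin{lemma}[The fixed point]\label{lem:fixed}
For $R\geq4R_0$ and $\lambda>0$, the problem \eqref{eq:chi}--\eqref{eq:truncated}
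has an admissible solution. It belongs to $W^{2,p}(\Omega_R)$ for all $p<\infty$,
and $\|\phi\|_{C^1}\leq C_R$ with $C_R$ independent of $\lambda$.
\end{lemma}

\begin{proof}
The ball $\mathcal C_L=\{\varrho\in L^\infty(\Omega_R):|\varrho|\leq L\}$ is convex,
compact, and metrizable in the weak-* topology. For $\varrho\in\mathcal C_L$, let
$\phi_\varrho$ solve $-\Delta\phi_\varrho=\varrho$ with the boundary conditions in
\eqref{eq:truncated}. These are imposed on disjoint components of
$\partial\Omega_R$, so the usual elliptic estimates give
$\|\phi_\varrho\|_{W^{2,p}}\leq C_{R,p}(1+L)$. Define $f_s$ from $\phi_\varrho$ by
\eqref{eq:chi}, and set
\[
 \mathcal T(\varrho)=\sum_sq_s\int f_s\dd v-b(\phi_\varrho).
\]
By \eqref{eq:growth}, $|\mathcal T(\varrho)|\leq C_R(1+L)^{1/2}$. Hence $\mathcal T$
maps $\mathcal C_L$ into itself for some $L$ independent of $\lambda$.

If $\varrho_n\to\varrho$ weak-*, then $\phi_{\varrho_n}\to\phi_\varrho$ in
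$C^1(\overline\Omega_R)$. Proposition~\ref{prop:flow}(b) gives
$\chi_{s,n}\to\chi_s$ almost everywhere. The damping is needed where
$\tau_s=\infty$, since there $\chi_{s,n}\leq\exp(-\lambda\tau_{s,n})\to0$. Together
with Lemma~\ref{lem:moments}, this shows that
$\mathcal T(\varrho_n)\to\mathcal T(\varrho)$ in $L^1$, and therefore weak-*. The
Schauder--Tychonoff theorem provides a fixed point.
\end{proof}

\subsection{The radial balance and the uniform bound}

For $r>R_0$ define
\begin{equation}\label{eq:hTheta}
 \begin{aligned}
 h&=\sum_s\int g_s\,v_r(w_s-v_r)\dd v+G(\phi)
      +\tfrac12|\nabla_T\phi|^2-\tfrac12\phi_r^2,
 \qquad H(r)=\int_{S_r}h\dd S,\\
 \Theta&=\sum_s\int g_s|v_T|^2\dd v-\phi_r^2-2G(\phi).
 \end{aligned}
\end{equation}
Comparison with \eqref{eq:D} gives the algebraic identity
\begin{equation}\label{eq:first}
 \Theta-h+3\bigl(|\nabla\phi|^2+\phi(N+M)\bigr)=\tfrac52|\nabla\phi|^2+D.
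\end{equation}

\begin{lemma}[Radial balance]\label{lem:balance}
Let $\phi$ be admissible on $O$ and satisfy \eqref{eq:poisson}. Suppose that
$0\leq f_s\leq\mu_s(E_s)$ and, for some $\lambda\geq0$ and every $t$, that
$f_s\circ Z_s(t,\cdot)=\exp(-\lambda t)f_s$ almost everywhere on $\cO_t$. Then $H$
has a locally absolutely continuous representative, and
\begin{equation}\label{eq:balance}
 H'(r)=-\frac1r\int_{S_r}\Theta\dd S
 +\lambda\sum_s\int_{S_r}\int f_s(w_s-v_r)\dd v\dd S.
\end{equation}
If $\lambda=0$, then also $\dv\int v\,w_s^{-1}g_s\dd v=0$ in $O$.
\end{lemma}

\begin{proof}
Let $\beta$ be $1$, $w_s$, or $1/w_s$. Both $\beta$ and $\mu_s(E_s)$ are constant
along characteristics. For $\zeta\in C^1_c(O\times\R^3)$ and small $t$, measure
preservation gives
\[
 \iint\beta g_s\bigl(\zeta\circ Z_s(t,\cdot)-\zeta\bigr)
 =\bigl(1-\exp(\lambda t)\bigr)\iint\beta f_s\zeta.
\]
Dividing by $t$ and letting $t\to0$, we obtain
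$(v\cdot\nabla_x-q_s\nabla\phi\cdot\nabla_v)(\beta g_s)=\lambda\beta f_s$ in
distributions. The moments below are finite by \eqref{eq:mu} and
\eqref{eq:coordinates}, so a cutoff in $v$ can be removed. The choice
$\beta=1/w_s$ gives the last assertion. Integrating the equation for $w_sg_s$ in
$v$, and subtracting the equation for $g_s$ integrated against $v_r$, gives
\[
 \dv\int v\,g_s(w_s-v_r)\dd v
 =-\frac1r\int g_s|v_T|^2\dd v+q_sm_s\phi_r+\lambda\int f_s(w_s-v_r)\dd v.
\]
Since $\phi\in W^{2,p}_\loc(O)$, equation \eqref{eq:poisson} yields
\[
 M\phi_r=(\Delta\phi-N)\phi_r
 =\dv\Bigl(\phi_r\nabla\phi-\bigl(\tfrac12|\nabla\phi|^2+G\bigr)\omega\Bigr)
 +\frac{\phi_r^2+2G}r.
\]
Sum over $s$ and test with functions of $r$ to obtain \eqref{eq:balance}.
\end{proof}

For a solution from Lemma~\ref{lem:fixed}, the right side of \eqref{eq:balance}
is bounded, so $H$ extends continuously to $[R_0,R]$.

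\begin{lemma}[Sign of the outer flux]\label{lem:outer}
Every solution from Lemma~\ref{lem:fixed} satisfies $H(R)\geq0$.
\end{lemma}

\begin{proof}
We bound $h$ from below on $S_r$ as $r\uparrow R$. By the Neumann condition,
$\phi_r\to0$ uniformly.

Consider first the incoming velocities. If $v_r\leq-\delta$ and $R-r$ is small,
the backward characteristic reaches $S_R$ within time $2(R-r)/\delta$, because
$\frac{\mathrm d^2}{\mathrm dt^2}|X|\geq-|q_s|\|\nabla\phi\|_\infty$. For these
velocities $g_s\leq2\lambda\delta^{-1}(R-r)\mu_s(E_s)$. Those with $-\delta<v_r<0$
contribute $O(\delta)$ to $h$. The contribution of $\{v_r<0\}$ therefore tends to
zero uniformly.

An outgoing velocity contributes negatively only if $v_r>w_s$. This requires
$U=q_s\phi<0$, in which case $u>w$ and $U=(w^2-u^2)/2$. By
\eqref{eq:coordinates}, the negative contribution has size at most
\[
 2\pi\int_0^\infty\mu_s\int_w^u\xi(\xi-w)\dd\xi\dd E
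 =\frac\pi3\int_0^\infty\mu_s\,(2u^3-3wu^2+w^3)\dd E=\tfrac12G_s(U).
\]
By \eqref{eq:Gsplit}, the term $G(\phi)$ in $h$ dominates the sum of these
quantities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truncated}]
Take the solution of Lemma~\ref{lem:fixed}. Its $C^1$ bound does not depend on
$\lambda$, so we can choose $\lambda\leq1/R$ with
\[
 \lambda R\sum_s\int_{\Omega_R}\int f_s(w_s+|v|)\dd v\dd x\leq1.
\]
From now on, constants are independent of $R$. Let
$a(r)=\min\{r,2(r-R_0)_+\}$. Then $0\leq a\leq r$, $0\leq a'\leq2$, $a=0$ near
$K$, and $a=r$ for $r\geq2R_0$. Integrating $(aH)'$ over $(R_0,R)$ and using
Lemmas~\ref{lem:balance} and~\ref{lem:outer}, we get
\[
 \int_{\Omega_R}\Bigl(\frac ar\,\Theta-a'h\Bigr)\dd x\leq1.
\]
Testing \eqref{eq:poisson} with $3(\phi-\Phi)$ gives
\[
 3\int_{\Omega_R}\bigl(|\nabla\phi|^2+\phi(N+M)\bigr)\dd x
 =3\int_{\Omega_{R_0}}\bigl(\nabla\phi\cdot\nabla\Phi+\Phi(N+M)\bigr)\dd x.
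\]
Add the two relations. For $r>2R_0$, the integrand on the left is
$\frac52|\nabla\phi|^2+D$ by \eqref{eq:first}. On $\Omega_{2R_0}$, its gradient
terms are
\[
 3|\nabla\phi|^2-\frac ar\,\phi_r^2-\frac{a'}2\bigl(|\nabla_T\phi|^2-\phi_r^2\bigr)
 \geq2|\nabla\phi|^2,
\]
and its other terms are $O(1+|\phi|^{3/2})$ by \eqref{eq:growth}. It follows that
\[
 \int_{\Omega_R}|\nabla\phi|^2\dd x+\int_{2R_0<r<R}D\dd x
 \leq C+C\int_{\Omega_{2R_0}}|\phi|^{3/2}\dd x
 \leq C+C\|\nabla\phi\|_{L^2(\Omega_R)}^{3/2}.
\]
The last step is Poincar\'e's inequality for $\phi-\Phi$ on the fixed set
$\Omega_{2R_0}$. Since $D\geq0$ and $3/2<2$, both integrals on the left are
bounded.

Extend $\phi-\Phi$ by zero to $K$. The Sobolev--Poincar\'e inequality on $B_R$ is
scale invariant, so $\|\phi-\Phi-c_R\|_{L^6(B_R)}\leq C$ for some constant $c_R$.
Restriction to $K$ shows that $|c_R|\leq C$. Thus $\phi$ is uniformly bounded in
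$L^6$ on the intersection of $\Omega_R$ with any unit ball. So is $\Delta\phi$,
because $|\Delta\phi|\leq C(1+|\phi|^{1/2})$. The interior and Dirichlet $W^{2,6}$
estimates give the $C^{1,1/2}$ bound in \eqref{eq:uniform}. Now $e$ is bounded on
$\Omega_{2R_0}$, and \eqref{eq:equivalent} gives $e\leq C(|\nabla\phi|^2+D)$ on
the rest of $\Omega_{R-1}$. This proves \eqref{eq:uniform}.
\end{proof}

\section{The exterior solution and its properties}\label{sec:exterior}

We now let $R\to\infty$. The inflow condition on $S_R$ is lost in the limit, and
we recover it from the integrability of $Q_s$. We then improve $e\in L^1$ to the
sharp rate and identify the far field. The last two steps apply to every
solution with $0\leq f_s\leq\mu_s(E_s)$ and $e\in L^1(\Omega)$ that satisfies
parts (i) and (ii) of Theorem~\ref{thm:main}.

\subsection{From truncated solutions to exterior transport}\label{subsec:limit}

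Take $R_n\to\infty$ and the solutions $\phi_n$ of Theorem~\ref{thm:truncated}.
Along a subsequence, $\phi_n\to\phi$ in $C^1$ on bounded subsets of
$\overline\Omega$, and $\chi_{s,n}\to\chi_s$ weak-* with $0\leq\chi_s\leq1$. Put
$f_s=\mu_s(E_s)\chi_s$. By Lemma~\ref{lem:moments},
$\mu_s(E_{s,n})\to\mu_s(E_s)$ in $L^1((1+|v|^2)\dd x\dd v)$ over bounded sets of
$x$. Hence $\int f_{s,n}\dd v$ and $Q_{s,n}$ converge weakly on such sets to
$\int f_s\dd v$ and $Q_s$. The limit satisfies the Poisson equation and the
Dirichlet condition. By \eqref{eq:uniform}, it is admissible and
\begin{equation}\label{eq:finite}
 \int_\Omega e\dd x<\infty.
\end{equation}
Elliptic regularity gives $\phi\in W^{2,p}_\loc(\overline\Omega)$.

\begin{lemma}[Transport and boundary conditions]\label{lem:transport}
For every $t$, one has $f_s\circ Z_s(t,\cdot)=f_s$ almost everywhere on $\cO_t$.
Moreover \eqref{eq:occupation} and \eqref{eq:weak} hold.
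\end{lemma}

\begin{proof}
We omit the index $s$. For $\zeta\in C_c(\cO_t)$ and large $n$, formula
\eqref{eq:chi} and measure preservation give
\[
 \iint\chi_n\;\zeta\circ Z_n(-t,\cdot)=\exp(-\lambda_nt)\iint\chi_n\zeta.
\]
By Proposition~\ref{prop:flow}(b), $\zeta\circ Z_n(-t,\cdot)$ converges uniformly,
with supports in a fixed compact set. Passing to the limit shows that $\chi$ is
invariant, and so are $f$ and $g$. For almost every $z\in\cK$, the same
proposition shows that the backward characteristic of $\phi_n$ ends on
$\partial\Omega$ when $n$ is large. Then $\chi_n(z)=0$, so $f=0$ almost everywhere
on $\cK$.

Next fix a compact set $\mathcal Y\subset\Omega\times\R^3$ and $T>0$. Let
$\mathcal A$ consist of the points $z\in\cI\cap\mathcal Y$ such that
$Z(-t,z)\notin\mathcal Y$ for all $t\geq T$. Countably many such sets cover $\cI$.
The times at which any one characteristic lies in $\mathcal A$ belong to an
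interval of length $T$. With $F=|v-w\omega|^2$, invariance and Fubini's theorem
therefore give
\[
 \int_{\mathcal A}g(z)\int_0^\infty F(Z(-t,z))\dd t\dd z
 \leq T\int_\Omega Q\dd x<\infty.
\]
Suppose that $g(z)>0$ and that the inner integral is finite. Then $w>0$ and
$V_r-w$ is square integrable on $(-\infty,0)$. This implies
\[
 |X(0)|\geq|X(0)|-|X(-t)|=\int_{-t}^0V_r\dd t'\geq wt-C\sqrt t
\]
for all $t>0$, which is impossible. So $g=0$ almost everywhere on $\cI$.

Finally, let $\zeta$ be as in Theorem~\ref{thm:main}(i). For $0<t\leq1$, put
$\zeta_t=\zeta\circ Z(t,\cdot)$ on $\cO_t$ and $\zeta_t=0$ elsewhere. The complement
of $\cO_{-t}$ lies in $\cK$, where $f=0$, and thus $\iint f\zeta_t=\iint f\zeta$. A
forward characteristic meets $\partial\Omega$ with $V\cdot\nu\leq0$, and $\zeta$
vanishes at that point. Consequently $|\zeta_t-\zeta|\leq Ct$ everywhere, with
supports in a fixed bounded set. Dividing by $t$ and using dominated
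convergence proves \eqref{eq:weak}.
\end{proof}

This establishes parts (i) and (ii) of Theorem~\ref{thm:main}.

\subsection{The sharp decay rate}

Since $\phi$ is bounded, $e_1=\frac52|\nabla\phi|^2+D$ is comparable to $e$ by
\eqref{eq:equivalent}. For $r>R_0$ set
\[
 W(r)=\int_{|x|>r}e_1\dd x,\qquad Y(r)=\int_{S_r}\phi\,\phi_r\dd S.
\]
By \eqref{eq:poisson},
\begin{equation}\label{eq:Y}
 Y'(r)=\int_{S_r}\bigl(|\nabla\phi|^2+\phi(N+M)\bigr)\dd S.
\end{equation}
Equations \eqref{eq:poisson} and \eqref{eq:coercive} also give
$|\Delta\phi|^2\leq Ce$. The interior $H^2$ estimate on unit balls and the embedding
$H^2\subset L^\infty$ yield
\begin{equation}\label{eq:pointwise}
 |\phi(x)|^2\leq CW(|x|-1)\qquad(|x|>R_0+1).
\end{equation}
In particular $\phi\to0$. The second limit in \eqref{eq:infinity} follows from
$m_s\in L^2(\Omega)$ and the continuity statement in Lemma~\ref{lem:moments}.

\begin{proposition}[Decay]\label{prop:decay}
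One has $W(r)\leq C/r$ and $|x||\nabla\phi|^2\in L^1(\Omega)$.
\end{proposition}

\begin{proof}
From $w_s^2=|v|^2+2q_s\phi$ we get
\begin{equation}\label{eq:vrw}
 2v_r(w_s-v_r)=|v_T|^2-(w_s-v_r)^2+2q_s\phi.
\end{equation}
Since $|v-w_s\omega|^2=|v_T|^2+(w_s-v_r)^2$, it follows from \eqref{eq:coercive} that
$|h|\leq Ce$. Thus $H$ and $Y$ are integrable on $(R_0,\infty)$.

Lemma~\ref{lem:balance} applies with $\lambda=0$. Together with \eqref{eq:first}
and \eqref{eq:Y}, it gives $(rH-3Y)'=W'$. So $rH-3Y$ has a limit at infinity, and
the limit is zero because $(rH-3Y)/r$ is integrable. Hence
\begin{equation}\label{eq:WH}
 rH-3Y=W.
\end{equation}
For the next weight, \eqref{eq:vrw} and \eqref{eq:taylor} show that
\begin{align*}
 e_2&:=\Theta-2h+2\bigl(|\nabla\phi|^2+\phi(N+M)\bigr)\\
 &\phantom{:}=\sum_s\int g_s(w_s-v_r)^2\dd v+|\nabla_T\phi|^2+2\phi_r^2+2\phi N-4G
 \ \geq\ |\nabla\phi|^2-C|\phi|^{5/2}.
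\end{align*}
The terms of order $\phi^2$ cancel exactly. By \eqref{eq:WH},
\eqref{eq:balance}, and \eqref{eq:Y},
\begin{equation}\label{eq:second}
 \bigl(r(W+Y)\bigr)'=(r^2H-2rY)'=-r\int_{S_r}e_2\dd S-2Y.
\end{equation}

For $k\geq0$, put $r_k=2^{k+1}R_0$, $y_k=r_kW(r_k)$, and
$\varepsilon_k=\sup_{|x|\geq r_k}|\phi|^{1/2}$. There is $r\in[r_k,r_{k+1}]$ with
$r|Y(r)|\leq2\|Y\|_{L^1}$. Integrating \eqref{eq:second} from $r_0$ to this $r$
gives
\begin{equation}\label{eq:recursion}
 \tfrac12y_{k+1}+\int_{r_0<|x|<r_k}|x||\nabla\phi|^2\dd x
 \leq C+C\int_{r_0<|x|<r_{k+1}}|x||\phi|^{5/2}\dd x
 \leq C+C\sum_{j=0}^k\varepsilon_jy_j.
\end{equation}
The discrete Gronwall inequality yields
$y_{k+1}\leq C\prod_{j\leq k}(1+C\varepsilon_j)$. As $\varepsilon_j\to0$, we first
obtain $y_k\leq C2^{k/2}$. Then \eqref{eq:pointwise} gives
$\varepsilon_{k+1}\leq CW(r_k)^{1/4}\leq C2^{-k/8}$. The product therefore
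converges, the $y_k$ are bounded, and so is the right side of
\eqref{eq:recursion}.
\end{proof}

With $m_s^2\leq\sigma_sQ_s$, this proves part (iii).

\subsection{The inverse-square law}

We omit the index $s$ when only one species is involved. We shall compare $m$
with the radial component of the divergence-free field $\int v\,w^{-1}g\dd v$. The
error is controlled by
\[
 d=\int g\,\frac{|v-w\omega|}w\dd v.
\]

\begin{lemma}[The deficit is asymptotically radial]\label{lem:radial}
For $R\geq R_0$, one has $\int_{R<|x|<2R}d\dd x\leq CR^{3/4}$.
\end{lemma}

\begin{proof}
Fix $x$ and $\eta>0$. By Cauchy--Schwarz and \eqref{eq:coercive}, the velocities
with $w>\eta$ contribute at most $\eta^{-1}(mQ)^{1/2}\leq C\eta^{-1}e^{3/4}$. By
\eqref{eq:coordinates}, those with $w\leq\eta$ contribute at most
\[
 C\int_0^\eta u(u+w)\dd w\leq C\bigl(\eta^3+\eta|\phi|\bigr).
\]
If $e(x)=0$, then $d(x)=0$. Otherwise take $\eta=e^{3/16}$. Since $e$ is bounded,
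$d\leq Ce^{9/16}$. H\"older's inequality and \eqref{eq:decay} bound the integral by
$C(R^3)^{7/16}R^{-9/16}=CR^{3/4}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:law} and \eqref{eq:sumrule}]
For $\psi\in C^1(\Sph)$, set
\[
 J_\psi(r)=\int_{S_r}\psi(\omega)\int\frac{v_r}w\,g\dd v\dd S.
\]
The last assertion of Lemma~\ref{lem:balance} gives
$J_\psi'(r)=r^{-1}\int_{S_r}\int w^{-1}g\,v_T\cdot\nabla_{\Sph}\psi\dd v\dd S$. Hence,
for almost every $r$,
\[
 |J_\psi'(r)|\leq\frac{C_\psi}r\int_{S_r}d\dd S,\qquad
 \Bigl|J_\psi(r)-\int_{S_r}\psi\,m\dd S\Bigr|\leq C_\psi\int_{S_r}d\dd S.
\]
By Lemma~\ref{lem:radial}, $J_\psi'$ is integrable, so $J_\psi$ has a limit
$\ell(\psi)$ at infinity. Put $m^R(y)=R^2m(Ry)$. For $\vartheta\in C_c(0,\infty)$,
\[
 \int m^R(y)\,\vartheta(|y|)\,\psi(y/|y|)\dd y
 =\frac1R\int\vartheta(r/R)J_\psi(r)\dd r+O(R^{-1/4})
 \longrightarrow\ell(\psi)\int_0^\infty\vartheta.
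\]
By \eqref{eq:decay}, $m^R$ is bounded in $L^2(\{|y|>\delta\})$ for large $R$. It
follows that $|\ell(\psi)|\leq C\|\psi\|_{L^2(\Sph)}$, so $\ell$ has a density
$A\in L^2(\Sph)$, which is nonnegative. The test functions used above span a
dense subspace, and the first limit in \eqref{eq:law} follows. For $\psi=1$ the
function $J_\psi$ is constant. This is \eqref{eq:sumrule}, since $g+f$ is even in
$v$.

The functions $\phi^R(y)=R^2\phi(Ry)$ are also bounded in $L^2(\{|y|>\delta\})$. By
\eqref{eq:poisson} and \eqref{eq:taylor},
\[
 \kappa\phi^R+\sum_sq_sm_s^R=R^{-2}\Delta\phi^R+O\bigl(R^{-1}|\phi^R|^{3/2}\bigr).
\]
The right side tends to zero in distributions on $\R^3\setminus\{0\}$. This gives
the second limit in \eqref{eq:law}.
\end{proof}

It remains to show that the shadow of the body does reach infinity. The field is
not known to be integrable along each orbit, so we estimate the deflection on
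average.

\begin{proposition}[The tail is present]\label{prop:nonzero}
If the essential support of $\mu$ is unbounded, then $A\neq0$.
\end{proposition}

\begin{proof}
Let $x_0\in K$ have maximal norm. The outer normal of $K$ at $x_0$ is
$\omega_0=x_0/|x_0|$, so $x_0-\varepsilon\omega_0$ is an interior point of $K$ for
some $\varepsilon>0$. Choose a small ball $\mathcal B$ about
$x_0+\varepsilon\omega_0$ and a small cap $\Gamma\subset\Sph$ about $\omega_0$. We
may assume, for $x\in\mathcal B$ and $\theta\in\Gamma$, that $|x|>|x_0|$, that
$\theta\cdot x\geq\frac9{10}|x|$, and that $x-2\varepsilon\theta$ lies in a fixed
compact subset of the interior of $K$. For arbitrarily large $L$, the set
$\mathcal E=\{E\in[L^2/2,2L^2]:\mu(E)>0\}$ has positive measure. Define
\[
 \mathcal S=\{(x,v):x\in\mathcal B,\ v/|v|\in\Gamma,\ E\in\mathcal E\}.
\]
Below, $L$ is large and the constants do not depend on it. Then
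$|\mathcal S|\geq cL|\mathcal E|$. During a time $2\varepsilon/|v|$, a characteristic
from $\mathcal S$ deviates from a straight line by $O(L^{-2})$. Therefore
$\mathcal S\subset\cK$, and $g=\mu(E)>0$ almost everywhere on $\mathcal S$.

For $z\in\mathcal S$ we have $v_r>w/2$ and $|v_T|^2\leq w^2/4$. Let
$t_*(z)\in(0,\infty]$ be the first positive time at which $V_r=w/2$. Until then
$|X|$ increases, so the characteristic avoids $K$, and
\[
 \frac{\mathrm d}{\mathrm dt}|V_T|^2=-\frac{2V_r}{|X|}|V_T|^2-2q\,V_T\cdot\nabla\phi
 \leq\frac{q^2}w|X||\nabla\phi|^2.
\]
If $t_*<\infty$, then $|V_T(t_*)|^2=\frac34w^2-2q\phi\geq\frac12w^2$, and hence
\begin{equation}\label{eq:deflection}
 \int_0^{t_*}|X||\nabla\phi(X)|^2\dd t\geq cL^3.
\end{equation}
An arc on which $V_r\geq L/2$ spends time at most $C/L$ over $\mathcal B$. So for
each point $z'$, the times $t$ such that $z'=Z(t,z)$ with $z\in\mathcal S$ and
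$0<t<t_*(z)$ form a set of measure at most $C/L$. By measure preservation, every
Borel function $F\geq0$ satisfies
\begin{equation}\label{eq:multiplicity}
 \int_{\mathcal S}\int_0^{t_*(z)}F(Z(t,z))\dd t\dd z
 \leq\frac CL\iint_{\{E\in\mathcal E\}}F\dd x\dd v.
\end{equation}
For $F=|x||\nabla\phi|^2$, the right side is at most $C|\mathcal E|$ by
Proposition~\ref{prop:decay}. In view of \eqref{eq:deflection}, the set where
$t_*<\infty$ has measure at most $CL^{-3}|\mathcal E|<|\mathcal S|$. Thus
$\mathcal S_\infty=\{z\in\mathcal S:t_*(z)=\infty\}$ has positive measure.

For large $R$, each characteristic from $\mathcal S_\infty$ spends time at least
$cR/L$ in $\{R<|x|<2R\}$. Apply \eqref{eq:multiplicity} to
$F=g\ind_{\{R<|x|<2R\}}$ and use the invariance of $g$. This gives
\[
 \frac1R\int_{R<|x|<2R}m\dd x\geq c\int_{\mathcal S_\infty}g\dd z>0.
\]
By \eqref{eq:law}, the left side converges to $\int_{\Sph}A\dd\omega$.
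\end{proof}

Part (iv) is now proved. Part (v) is Proposition~\ref{prop:sphere}, which
completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Characteristics in a domain with boundary}\label{app:flow}

We prove Proposition~\ref{prop:flow}. Near any point of $O$, an admissible
potential is the sum of a harmonic function and the Newtonian potential of a
bounded function with compact support. Its gradient is therefore locally
log-Lipschitz, and Osgood's criterion gives uniqueness for \eqref{eq:char}. The
energy is conserved because $\phi\in C^1$. So $V$ and $\dot V$ are bounded along a
characteristic, which can end in finite time only by converging to a point of
$\partial O\times\R^3$.

We use the standard continuous dependence theorem \cite[Chapter~II]{Har}. If
continuous vector fields converge locally uniformly, the initial points converge,
and the limiting solution is unique, then the solutions converge uniformly on
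compact subintervals of its interval of existence. It follows that $\cO_t$ is open,
that $Z(t,\cdot)$ is a homeomorphism, and that $Z_n(t,\cdot)\to Z(t,\cdot)$ locally
uniformly. It also follows that $\liminf\tau_n\geq\tau$, which settles the case
$\tau=\infty$. Apply the same theorem to interior mollifications of $\phi$. Their
flows $Z^\varepsilon$ preserve measure. For $\zeta\in C_c(\cO_t)$, the functions
$\zeta\circ Z^\varepsilon(-t,\cdot)$ converge uniformly with supports in a fixed
compact set. Hence $\iint\zeta\circ Z(-t,\cdot)=\iint\zeta$, and (a) is proved.

We next show that almost no backward characteristic ends tangentially to
$\partial O$. Fix $T>0$ and a bounded set of initial points, so that $|V|\leq L$
along their characteristics. Let $\mathcal G_\delta$ consist of those initial points
for which $\delta\leq\tau\leq T$ and the final velocity is tangent to $\partial O$.
The boundary is compact and $C^2$, and the acceleration is bounded. So for
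$z\in\mathcal G_\delta$ and $\tau-\delta<t<\tau$, the point $Z(-t,z)$ lies in
\[
 \mathcal N_\delta=\{(x,v):\operatorname{dist}(x,\partial O)\leq C\delta^2,\ |v|\leq L\}.
\]
By Fubini's theorem and measure preservation,
$\delta|\mathcal G_\delta|\leq T|\mathcal N_\delta|\leq CT\delta^2$. The sets
$\mathcal G_\delta$ increase as $\delta\downarrow0$, so they are all null.

Finally, suppose that the backward characteristic from $z$ ends at $(x_*,v_*)$, and
that the inward normal component of $v_*$ is $2\gamma>0$. Fix a small $\delta>0$. For
large $n$, the point $Z_n(-\tau+\delta,z)$ is within $C\delta$ of $(x_*,v_*)$. The
accelerations are uniformly bounded near $x_*$. As time runs further backward, the
distance from $X_n$ to $\partial O$ therefore decreases at rate at least $\gamma$,
and it vanishes after a time $O(\delta)$. Letting $\delta\to0$ proves the convergence
of $\tau_n$ and of the endpoints. \qed

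\section{The spherical probe and an explicit example}\label{app:sphere}

\subsection{Empty trapped orbits}
For a ball, angular momentum is conserved, and almost every trapped orbit stays
trapped under small radial perturbations of the potential.

\begin{proposition}\label{prop:sphere}
Let $K$ be a closed ball of radius $r_K$ about the origin, with $\Phi$ constant on
$\partial K$. The construction can be carried out so that $\phi$ is radial and
$f_s=\mu_s(E_s)\ind_{\cI_s}$ almost everywhere.
\end{proposition}

\begin{proof}
The radial functions in $\mathcal C_L$ form a weak-* closed convex set, which the map
$\mathcal T$ of Lemma~\ref{lem:fixed} preserves. We may therefore take every $\phi_n$
in Subsection~\ref{subsec:limit} to be radial. Along characteristics $l=|x\times v|$
is constant, and
\[
 E=\tfrac12V_r^2+\Psi_l(|X|),\qquad \Psi_l(r)=\frac{l^2}{2r^2}+q\phi(r)\quad(r\geq r_K).
\]
For each $l$, the critical values of the $C^1$ function $\Psi_l$ form a null set. For
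fixed $x$, preimages of null sets under $v\mapsto(E,l)$ are null. So for almost every
$z=(x,v)$, the energy $E$ is not a critical value of $\Psi_l$. Fix such a point.

Suppose that $\Psi_l(r')>E$ for some $r'>|x|$. Then $z\notin\cI$. The strict inequality
persists for $\phi_n$ when $n$ is large, so the characteristic of $\phi_n$ through $z$
cannot reach $S_{R_n}$. Thus $\chi_n(z)=0$ for large $n$, and $f=0$ at almost every
point of this kind.

Otherwise the component of $\{\Psi_l\leq E\}$ containing $|x|$ is a half-line. In its
interior $\Psi_l<E$, since $E$ is not a critical value. The radial velocity can then
vanish only at the left endpoint. That endpoint is either $r_K$ or a simple turning
point. Hence $z\in\cK\cup\cI$, and \eqref{eq:occupation} applies.
\end{proof}

\subsection{A probe at the plasma potential}
Let $b=0$ and $\Phi=0$. Take $\phi=0$, and let $f_s=\mu_s(|v|^2/2)$ if the ray
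$\{x-tv:t>0\}$ misses $K$, with $f_s=0$ otherwise. Then $m_s=n_s(0)\alpha(x)$, where
$4\pi\alpha(x)$ is the solid angle subtended by $K$ at $x$. The charge density vanishes
by \eqref{eq:neutral}, so this is a solution. For the unit ball,
\[
 \alpha(x)=\tfrac12\bigl(1-\sqrt{1-r^{-2}}\bigr)=\tfrac14r^{-2}+O(r^{-4}).
\]
Thus $A_s=n_s(0)/4$, and both sides of \eqref{eq:sumrule} equal $\pi n_s(0)$. Each
species has an inverse-square deficit, but $\sum_sq_sA_s=0$. The tail of the
potential can therefore vanish when both signs of charge are absorbed.

\end{document}
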